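\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lev}{\mathsf{L}}
\DeclareMathOperator{\BLP}{BLP}
\DeclareMathOperator{\AIP}{AIP}
\DeclareMathOperator{\CLAP}{CLAP}
\DeclareMathOperator{\ZH}{ZH}
\DeclareMathOperator{\CSP}{CSP}
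\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Perfect Matching: A Barrier for Universal CSP Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general-purpose algorithms for (promise) constraint satisfaction, including $\BLP+\AIP$, $\CLAP$, and the hierarchies built on them, are monotone: Adding constraints never turns a rejection into an acceptance. Zhuk has named perfect matching as one of three main targets for such universal algorithms. We show that no monotone polynomial-time algorithm reaches this target, even on cubic graphs, unless learning parity with noise rate $\Theta(n^{-1/2})$ is easy. Under the same assumption, no algorithm characterised by a minion and no reduction to a tractable sandwich, finite or infinite, decides perfect matching in polynomial time.

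We also identify the weakest relaxation that decides perfect matching. Finally, we prove unconditionally that the singleton version of the combined Lasserre and affine integer hierarchy decides perfect matching on $N$-vertex graphs at level $\Theta(\sqrt N)$ and no lower.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Constraint satisfaction}
For a relational structure $\A$, the constraint satisfaction problem $\CSP(\A)$ asks whether an input structure $\X$ has a homomorphism to $\A$. Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk20} proved that, for finite $\A$, this problem is in P or NP-complete. In the promise version $\PCSP(\A,\B)$, where $\A$ maps to $\B$, one must tell the inputs that map to $\A$ from those that do not map to $\B$; see~\cite{BBKO}. A common route to tractability is to find a \emph{sandwich}, which is a possibly infinite structure $\C$ between $\A$ and $\B$ whose CSP is in P. Brakensiek and Guruswami conjectured that every tractable finite promise template has one~\cite{BG19}.

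\paragraph{Universal algorithms}
The study of promise CSPs has produced a line of algorithms that can be run on any instance. It starts with the basic linear programming relaxation ($\BLP$) and the affine integer relaxation ($\AIP$), and continues with their combination $\BLP+\AIP$~\cite{BGWZ}. The algorithm $\CLAP$ of Ciardo and \v{Z}ivn\'y~\cite{CLAP} also fixes the value of one constraint at a time and discards the values that make the linear program infeasible. Further steps include hierarchies of these tests~\cite{CZhier,BHZ}, cohomological $k$-consistency~\cite{OConghaile}, and general singleton algorithms~\cite{ZhukSingleton}.

How far can this line go? Zhuk~\cite{ZhukSingleton} calls an algorithm \emph{universal} if it runs in polynomial time on arbitrary CSP instances and never rejects a satisfiable one. He sets three goals for such an algorithm. It should solve all tractable finite-domain CSPs, it should solve perfect matching, and it should solve all tractable promise CSPs. This paper is about the second goal.

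\paragraph{Perfect matching}
A graph is a Boolean CSP instance: Its edges are the variables, and each vertex demands that exactly one incident edge be chosen. Cubic graphs are thus the instances of positive $1$-in-$3$-SAT in which every variable occurs twice. The problem is in P by Edmonds' algorithm~\cite{Edmonds}, but the known algorithms are all designed for it specifically.

There is good reason to hope for a general-purpose one. By Tutte's theorem~\cite{Tutte}, the absence of a perfect matching is always explained by a parity argument followed by a counting argument. Parity is what $\AIP$ does, and counting is what $\BLP$ does. We show that this hope is misplaced. The obstacle is a property shared by all the algorithms above: If they reject a part of an instance, then they reject the whole instance. We call such algorithms \emph{monotone}.

\paragraph{Contributions}
We prove three results.

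\smallskip\noindent\textbf{(1) Characterisation}\quad
Theorem~\ref{thm:char} identifies the weakest relaxation that decides perfect matching. It is $\BLP$ strengthened by one round of parity cuts. Any homomorphism-closed algorithm that is correct on graphs must enforce these cuts on \emph{all} instances.

\smallskip\noindent\textbf{(2) Barrier}\quad
Our main result, Theorem~\ref{thm:barrier}, states that satisfiable $1$-in-$3$-SAT instances cannot be efficiently distinguished from instances that contain a cubic graph with no perfect matching. The assumption is the hardness of learning parity with noise (LPN), in the regime used for public-key encryption. Hence no monotone universal algorithm meets the second goal. This applies to every algorithm characterised by a minion, including those yet to be designed. It also shows that the analogue of the sandwich conjecture fails once each variable may occur only twice.

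\smallskip\noindent\textbf{(3) The exact level}\quad
Theorem~\ref{thm:level} needs no assumption. We consider a hierarchy that combines singleton propagation, the Lasserre hierarchy, and integer linear equations. We show that the level at which it decides perfect matching on $N$ vertices is $\Theta(\sqrt N)$. The lower bound applies in particular to $\CLAP$, to the $\BLP+\AIP$ hierarchy, and to cohomological consistency.

\paragraph{Earlier work and scope}
Lichter and Pago~\cite{LP} found a tractable CSP that fools $\CLAP$ and the $\BLP+\AIP$ hierarchy, but their example is solved by cohomological consistency. Lower bounds against the latter were obtained for NP-hard templates in~\cite{LP,ChanNg,CGP}. For matching, odd cliques fool the Sherali--Adams~\cite{MS} and Lasserre~\cite{Grigoriev} hierarchies, but $\AIP$ refutes them. The pigeonhole principle fools linear-algebraic reasoning~\cite{BCEIP,Razborov}, but $\BLP$ refutes it. Our lower bound puts these two classical examples together.

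Parity cuts are the $\{0,\frac12\}$-cuts of Caprara and Fischetti~\cite{CF}. The distributions behind our barrier come from Alekhnovich's cryptosystem~\cite{Alekhnovich}. Refutations that pack many short parity contradictions appear in the work of Feige, Kim, and Ofek~\cite{FKO}, and the use of cryptography to rule out proof search goes back to~\cite{KP,BPR}. What we add is that a secret key of this cryptosystem can be read as a Tutte obstruction hidden in a $1$-in-$3$-SAT instance.

We do not settle the dichotomy question for promise CSPs, nor the sandwich conjecture for finite templates without a bound on occurrences. The barrier is conditional, and Remark~\ref{rem:assumption} explains why it has to be.

\medskip
Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:results} states the results. They are proved in Sections~\ref{sec:char},~\ref{sec:barrier}, and~\ref{sec:level}.

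\section{Preliminaries}
\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$. The support of a vector or function $v$ is $\supp(v)$, and $|v|$ is the size of the support.

\paragraph{Instances}
An \emph{instance} $\X$ consists of a finite set of variables and a set of \emph{constraints}, each of which is a nonempty tuple of variables. Each position of a constraint is an \emph{occurrence} of the variable in that position. An assignment of values in $\{0,1\}$ satisfies the constraint $(x_1,\dots,x_d)$ if $x_1+\dots+x_d=1$. An instance is \emph{ternary} if all its constraints have length three. The ternary instances are the inputs of $\CSP(\T)$, where $\T$ is the $1$-in-$3$ template.

A \emph{homomorphism} $\Y\to\X$ is a map between the variables that sends constraints to constraints. Solutions of $\X$ pull back along it to solutions of $\Y$. We say that $\X$ \emph{contains} $\Y$ if there is an injective homomorphism $\Y\to\X$.

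\paragraph{Graphs}
Graphs are finite, have no isolated vertices, and may have loops and parallel edges. The instance $\I(G)$ of a graph $G$ has a variable for each edge and a constraint for each vertex. This constraint lists the incident edges in any order, with loops listed twice. The solutions of $\I(G)$ are the perfect matchings of $G$. We call $G$ \emph{unmatchable} if it has none.

\begin{thm}[Tutte~\cite{Tutte}]\label{thm:tutte}
A graph $G$ is unmatchable if and only if, for some set $S$ of vertices, $G-S$ has more than $|S|$ components of odd order.
\end{thm}

It will be convenient to allow variables that occur only once.

\begin{lem}\label{lem:double}
Let $\Y$ be given by a list of constraints in which every variable occurs once or twice. Then there is a graph $G$ with $\I(G)\to\Y$ and $\Y\to\I(G)$. It has two vertices for each constraint in the list and at most two edges for each variable. If $\Y$ is ternary, then $G$ is cubic.
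\end{lem}
\begin{proof}
Take two copies of the list, and identify the two copies of each variable that occurs once. Every variable now occurs twice, so the result is the instance of a graph. Folding the copies together gives $\I(G)\to\Y$, and either copy gives $\Y\to\I(G)$.
\end{proof}

\paragraph{Algorithms}
The following notions apply to algorithms on all instances and to algorithms on ternary instances.

\begin{defn}
An algorithm is \emph{sound} if it accepts every satisfiable instance. It is \emph{monotone} if, whenever it accepts $\X$, it accepts every instance contained in $\X$. It is a \emph{relaxation} if it is sound and, whenever it accepts $\X$, it accepts every $\Y$ with $\Y\to\X$. It \emph{decides matching} if it is sound and rejects $\I(G)$ for every unmatchable graph $G$ (every unmatchable cubic graph, in the ternary case).
\end{defn}

Every relaxation is monotone.

\begin{example}
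If $\T\to\C$, then an algorithm for $\CSP(\C)$ is a relaxation. This covers every \emph{minion test} in the sense of~\cite{CZhier}, since such a test accepts precisely the instances that map to the free structure of a minion. In particular, $\BLP$, $\AIP$, $\BLP+\AIP$, and $\CLAP$ are relaxations~\cite{BBKO,BGWZ,CLAP}. The relaxation $\BLP$ is correct on bipartite graphs, but it accepts the triangle.
\end{example}

\paragraph{Learning parity with noise}
Let $\eta=1/(5\lceil\sqrt n\,\rceil)$. A \emph{noise vector} is a random element of $\F_2^{3n}$ whose entries are independent and equal to $1$ with probability $\eta$. Let $E\in\F_2^{3n\times n}$, $s\in\F_2^n$, and $c\in\F_2^{3n}$ be uniformly random, and let $e$ be a noise vector, all four being independent.

The \emph{LPN assumption} is that no randomised polynomial-time algorithm distinguishes $(E,Es+e)$ from $(E,c)$ with inverse-polynomial advantage. Noise of order $n^{-1/2}$ is the regime of Alekhnovich's public-key cryptosystem~\cite{Alekhnovich}.

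\section{The main results}
\label{sec:results}

For a set $U$ of constraints, let $\partial U$ be the set of variables whose total number of occurrences in $U$ is odd. If $|U|$ is odd, then adding up the constraints in $U$ shows that every solution sets some variable of $\partial U$ to $1$.

\begin{defn}\label{def:zh}
The \emph{zero-half test} $\ZH$ accepts $\X$ if there are reals $w_x\geq0$, one for each variable, such that
\begin{align*}
w_{x_1}+\dots+w_{x_d}&=1&&\text{for every constraint }(x_1,\dots,x_d),\\
\sum_{x\in\partial U}w_x&\geq1&&\text{for every set $U$ of constraints with $|U|$ odd.}
\end{align*}
\end{defn}

The equations are those of $\BLP$. We call the inequalities \emph{parity cuts}.

\paragraph{Characterisation}
Our first result shows that parity cuts are exactly what a relaxation needs.

\begin{thm}\label{thm:char}
$\ZH$ rejects $\X$ if and only if $\I(G)\to\X$ for some unmatchable graph $G$. Consequently, $\ZH$ is a relaxation, and a relaxation decides matching if and only if it rejects every instance that $\ZH$ rejects.
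\end{thm}

If $\X$ is ternary, then the graph in Theorem~\ref{thm:char} is necessarily cubic, so the statement also holds for algorithms on ternary instances.

\paragraph{Barrier}
Our second result shows that this much strength is out of reach of efficient algorithms.

\begin{thm}\label{thm:barrier}
Suppose that a bounded-error polynomial-time algorithm on ternary instances
\begin{itemize}
\item[$(i)$] accepts every satisfiable instance, and
\item[$(ii)$] rejects every instance that contains $\I(G)$ for some unmatchable cubic graph $G$.
\end{itemize}
Then the LPN assumption is false. More precisely, there is a polynomial-time distinguisher with advantage $(1-o(1))/(n+1)$.
\end{thm}

Let $\bZ$ be the disjoint union of all ternary instances accepted by $\ZH$, taken up to isomorphism.

\begin{cor}\label{cor:barrier}
Under the LPN assumption, the following hold.
\begin{enumerate}
\item No monotone polynomial-time algorithm decides matching, even on cubic graphs.
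\item If $\T\to\C$ and $\CSP(\C)$ is in $\mathrm P$, where $\C$ may be infinite, then $\I(G)\to\C$ for some unmatchable cubic graph $G$.
\item $\PCSP(\T,\bZ)$ is not solvable in polynomial time. It is not NP-hard under many-one reductions either, unless $\mathrm{NP}=\mathrm{coNP}$.
\end{enumerate}
\end{cor}
\begin{proof}
A monotone algorithm that decides matching satisfies $(i)$ and $(ii)$. This proves part~1, and part~2 is a special case.

For part~3, note that the instances accepted by $\ZH$ are closed under disjoint unions, because an odd set of constraints meets one of the parts in an odd set. Hence, by Theorem~\ref{thm:char}, a ternary instance $\X$ maps to $\bZ$ if and only if $\ZH$ accepts it. In particular, $\T\to\bZ$, and an algorithm for $\PCSP(\T,\bZ)$ satisfies $(i)$ and $(ii)$.

By Helly's theorem, if the system of Definition~\ref{def:zh} has $v$ variables and is infeasible, then at most $v+1$ of its conditions are already infeasible. So the instances that do not map to $\bZ$ form a language in NP. A many-one reduction from SAT to $\PCSP(\T,\bZ)$ would therefore place unsatisfiability in NP.
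\end{proof}

\begin{rem}\label{rem:assumption}
Some assumption is necessary in Corollary~\ref{cor:barrier}: If $\mathrm P=\mathrm{NP}$, then an exact solver is a polynomial-time relaxation. Moreover, both kinds of instances in Theorem~\ref{thm:barrier} have short certificates, so the barrier cannot come from a many-one reduction from SAT unless $\mathrm{NP}=\mathrm{coNP}$. Monotonicity is necessary as well, since an algorithm may simply test whether its input is a graph and then call Edmonds' algorithm.
\end{rem}

\begin{rem}
Parity cuts are Chv\'atal--Gomory cuts of the basic linear program. Under the LPN assumption, it is thus hard to separate satisfiable $1$-in-$3$-SAT instances from those whose first Chv\'atal--Gomory closure is empty. In the language of proof complexity, cutting planes are then not weakly automatable.
\end{rem}

\paragraph{The exact level}
For a set $U$ of constraints, let $\Sol(U)$ be the set of assignments to the variables occurring in $U$ that satisfy $U$. Fix $k\geq2$. A \emph{local solution} is a pair $(U,a)$ with $|U|\leq k$ and $a\in\Sol(U)$. A \emph{level-$k$ solution} is a real function $\lambda$ on the local solutions such that $\lambda(\emptyset,\emptyset)=1$ and
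\begin{equation}\label{eq:marginal}
\lambda(U,a)=\sum_{b\in\Sol(U'),\ b\text{ extends }a}\lambda(U',b)\qquad\text{whenever $U\subseteq U'$ and $|U'|\leq k$.}
\end{equation}
Its \emph{moment matrix} is indexed by the local solutions with $|U|\leq k/2$. The entry at $(U,a)$ and $(U',a')$ is $\lambda(U\cup U',a\cup a')$ if $a$ and $a'$ agree on their common variables, and it is $0$ otherwise. We call $\lambda$ \emph{positive} if it is nonnegative and its moment matrix is positive semidefinite.

\begin{defn}\label{def:level}
The test $\Lev_k$ accepts $\X$ if there is a nonempty set $\cH$ of local solutions with the following property. For every $(U,a)\in\cH$, there are a positive level-$k$ solution $\lambda$ and an integer-valued level-$k$ solution $\tau$ such that
\[
\lambda(U,a)=\tau(U,a)=1\qquad\text{and}\qquad\supp(\tau)\subseteq\supp(\lambda)\subseteq\cH.
\]
\end{defn}

The test is designed to be at least as strong as those in the literature. When $\Lev_k$ accepts, its witnesses are also witnesses for $\CLAP$, for singleton $\BLP+\AIP$, and for level $\Omega(k)$ of the Sherali--Adams, Lasserre, $\BLP+\AIP$, and cohomological hierarchies.

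\begin{thm}\label{thm:level}
If $k\geq\max(2,\sqrt N)$, then $\Lev_k$ rejects $\I(G)$ for every unmatchable graph $G$ on $N$ vertices. Conversely, there is $\varepsilon>0$ such that, for infinitely many $N$, some unmatchable graph on $N$ vertices is accepted by $\Lev_k$ for some $k\geq\varepsilon\sqrt N$.
\end{thm}

The lower bound comes from the following instances.

\begin{example}\label{ex:cliques}
Let $n$ be odd and let $t=(n-1)/2$. Take $t+1$ disjoint cliques of order $n$, and $t$ further vertices, called \emph{holes}. Join every hole to every clique vertex. Let $\X_n$ be the instance of this graph, with one extra \emph{slack} variable added to the constraint of each hole, so that holes may stay unmatched.

The instance $\X_n$ is unsatisfiable, since each clique has odd order and must send an edge to its own hole. Convex programming sees the shortage of holes but not the parity of the cliques. Integer equations see the parity but not the shortage. Fixing a few variables does not let either method pass its knowledge to the other.
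\end{example}

\section{The weakest relaxation that decides matching}
\label{sec:char}

This section proves Theorem~\ref{thm:char}. The idea is that a Farkas certificate against $\ZH$ can be unfolded into a graph with a Tutte obstruction.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
First let $f:\I(G)\to\X$, and suppose that $w$ is feasible for $\X$. Give each edge $e$ of $G$ the weight $w_{f(e)}$. The weights at every vertex add up to $1$, with loops counted twice.

Let $W$ be an odd set of vertices. Let $U$ be the set of constraints of $\X$ that are the image of an odd number of vertices of $W$. Then $|U|$ is odd. If $x\in\partial U$, then an odd number of the edge ends at $W$ belong to edges that $f$ maps to $x$. So $x$ is the image of an edge with exactly one end in $W$. By the parity cut for $U$, the edges leaving $W$ have total weight at least $1$.

For any vertex set $S$, the edges leaving the components of $G-S$ end in $S$, so their total weight is at most $|S|$. Hence $G-S$ has at most $|S|$ odd components. By Theorem~\ref{thm:tutte}, $G$ has a perfect matching.

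Conversely, suppose that $\ZH$ rejects $\X$. Write $m_C(x)$ for the number of occurrences of $x$ in the constraint $C$. Farkas' lemma gives integers $\alpha_U\geq0$, for the odd sets $U$, and integers $\beta_C$, for the constraints $C$, such that
\begin{equation}\label{eq:farkas}
\sum_{U:\,x\in\partial U}\alpha_U\leq\sum_C\beta_C\,m_C(x)\quad\text{for every $x$},\qquad\text{and}\qquad\sum_U\alpha_U>\sum_C\beta_C.
\end{equation}
We form a list of copies of constraints of $\X$, consisting of the following.
\begin{itemize}
\item The \emph{separator} has $\beta_C$ copies of each $C$ with $\beta_C>0$.
\item For each odd $U$ there are $\alpha_U$ \emph{blocks}, each a copy of $U$. Within such a block we pair up the occurrences of each variable $x$, leaving one over if $x\in\partial U$ and none otherwise.
\item For each $C$ with $\beta_C<0$ there are $-\beta_C$ further blocks, each a single copy of $C$. All occurrences in these blocks are left over.
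\end{itemize}
By the first part of~\eqref{eq:farkas}, we can pair each leftover occurrence of $x$ with its own occurrence of $x$ in the separator. Now turn every pair, and every occurrence that is still unpaired, into a new variable. This defines an instance $\Y$ with $\Y\to\X$, in which every variable occurs once or twice.

Suppose that $\Y$ has a solution. Every block has an odd number of constraints, so one of its leftover occurrences has value $1$. Every constraint of the separator has exactly one occurrence of value $1$. So there are at most as many blocks as there are constraints in the separator, which contradicts the second part of~\eqref{eq:farkas}. Thus $\Y$ is unsatisfiable, and Lemma~\ref{lem:double} gives an unmatchable graph $G$ with $\I(G)\to\Y\to\X$.

This proves the equivalence. The remaining claims follow by composing homomorphisms.
\end{proof}

\section{The barrier}
\label{sec:barrier}

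In this section we prove Theorem~\ref{thm:barrier}. We encode the problem of finding a sparse solution to a linear system over $\F_2$ as a ternary instance. If the row space of the system has many sparse vectors, and these are spread evenly over the coordinates, then they yield an unmatchable graph that maps to the instance. The LPN assumption allows us to plant such vectors without being detected.

\subsection{Gadgets}

A \emph{gadget} is a list of ternary constraints in which every variable occurs once or twice, together with some \emph{terminals}, which are variables that occur once. It \emph{realises} the relation formed by the restrictions of its solutions to the terminals. Identifying terminals of different gadgets in pairs gives a gadget again.

\begin{lem}\label{lem:gadgets}
The following relations are realised by gadgets that can be built in polynomial time:
\begin{itemize}
\item[$(a)$] $x_1+\dots+x_d=1$, for $d\geq1$, by a gadget of size $O(d)$;
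\item[$(b)$] $x_1+\dots+x_d\equiv b\pmod 2$, for $d\geq0$ and $b\in\{0,1\}$;
\item[$(c)$] $x_1+\dots+x_d\leq t$, for $1\leq t\leq d$.
\end{itemize}
\end{lem}
\begin{proof}
The constraints $(x,p,q)$, $(p,u,v)$, $(q,u,v)$ realise $x=1$, since the last two force $p=q$. Attaching this gadget to one variable of a constraint forces the other two to be $0$, which realises $x=0$. Attaching the latter gadget to one variable of a constraint realises $x+y=1$. This proves $(a)$ for $d\leq3$. For $d\geq4$, use
\[
x_1+x_2+u=1,\qquad u+v=1,\qquad v+x_3+\dots+x_d=1.
\]

For $(b)$, the triangle $(x,p,q)$, $(y,q,r)$, $(z,r,p)$ realises $x+y+z\equiv1$. For $d\geq2$, use $x_1+x_2+u\equiv1$ and $u+x_3+\dots+x_d\equiv b+1$. The case $d=1$ was treated above. For $d=0$, use the empty gadget if $b=0$, and join the gadgets for $x=0$ and $x=1$ if $b=1$.

For $(c)$, take new variables $\bar x_i$, $y_{ij}$, and $z_j$ for $i\in[d]$ and $j\in[t]$, and use $(a)$ for
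\[
x_i+\bar x_i=1,\qquad\bar x_i+\sum_{j\in[t]}y_{ij}=1,\qquad z_j+\sum_{i\in[d]}y_{ij}=1.
\]
These equations say that each $i$ with $x_i=1$ is given its own element of $[t]$. Each new variable appears in at most two of them.
\end{proof}

\subsection{From codes to graphs}

Let $H\in\F_2^{\ell\times m}$, $b\in\F_2^\ell$, and $t\in[m]$. The ternary instance $\X(H,b,t)$ has variables $x_1,\dots,x_m$. It contains a \emph{parity gadget} for each equation of $Hx=b$, and a \emph{budget gadget} for $x_1+\dots+x_m\leq t$. These gadgets use the $x_i$ as their terminals and are otherwise disjoint. The instance is satisfiable if and only if $Hx=b$ has a solution with $|x|\leq t$.

\begin{lem}\label{lem:packing}
Let $u_1,\dots,u_L\in\F_2^\ell$ satisfy $u_j^Tb=1$ for all $j$. Suppose that every $i\in[m]$ lies in $\supp(u_j^TH)$ for at most $K$ indices $j$, and that $L>Kt$. Then $\I(G)\to\X(H,b,t)$ for an unmatchable cubic graph $G$ with at most $2(L\ell+K)v$ edges, where $v$ is the number of variables of $\X(H,b,t)$.
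\end{lem}
\begin{proof}
For each $j\in[L]$, form a \emph{block} from fresh copies of the parity gadgets of the rows in $\supp(u_j)$. The number of terminals in this block that are copies of $x_i$ is odd exactly when $i\in\supp(u_j^TH)$. Identify these terminals in pairs, leaving one over in the odd case.

Next take $K$ fresh copies of the budget gadget. At most $K$ copies of $x_i$ are left over in total. We can therefore identify each of them with the terminal $x_i$ of a different copy of the budget gadget.

The resulting instance $\Y$ maps to $\X(H,b,t)$. It has at most $(L\ell+K)v$ variables, and each of them occurs once or twice. Suppose that $\Y$ has a solution. When we add up the parity equations of block $j$, the paired terminals cancel. So the leftover terminals of the block sum to $u_j^Tb=1$ modulo $2$, and at least one of them has value $1$. Altogether, at least $L$ terminals of budget gadgets have value $1$. But the budget gadgets allow at most $Kt<L$. Hence $\Y$ is unsatisfiable, and Lemma~\ref{lem:double} gives the graph.
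\end{proof}

To pass from homomorphic images to subinstances, we blow up the variables. For a ternary instance $\X$ and an integer $r\geq1$, let $\X^{[r]}$ have a variable $(x,i)$ for each variable $x$ of $\X$ and each $i\in[r]$. Its constraints are all triples $((x,i),(y,j),(z,h))$ such that $(x,y,z)$ is a constraint of $\X$.

\begin{lem}\label{lem:blowup}
If $\X$ is satisfiable, then so is $\X^{[r]}$. If $\Y\to\X$ and $\Y$ has at most $r$ variables, then $\X^{[r]}$ contains $\Y$.
\end{lem}
\begin{proof}
The projection to the first coordinate is a homomorphism $\X^{[r]}\to\X$. If $f:\Y\to\X$ and $y_1,y_2,\dots$ are the variables of $\Y$, then $y_i\mapsto(f(y_i),i)$ is an injective homomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:barrier}}

Let an algorithm satisfy $(i)$ and $(ii)$. By repetition, we may assume that it errs with probability at most $2^{-n}$. Let $n$ be large, and set
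\[
t=\lfloor4\eta n\rfloor,\qquad K=\lfloor2\eta n\rfloor,\qquad\text{so that}\qquad Kt\leq8\eta^2n^2\leq\frac{8n}{25}<\frac n3.
\]
Given $H\in\F_2^{2n\times3n}$ and $b\in\F_2^{2n}$, the procedure $\textsc{Test}(H,b)$ builds $\X=\X(H,b,t)$ and runs the algorithm on $\X^{[r]}$. Here $r=2(2n^2+K)v$, where $v$ is the number of variables of $\X$. This takes polynomial time.

Consider the following distributions on pairs $(H,b)$.
\begin{itemize}
\item In $\mathcal D_*$, the matrix $H$ is uniform, and $b=He$ for an independent noise vector $e$.
\item In $\mathcal D_j$, for $0\leq j\leq n$, we have $H=(E\,|\,c_1\,|\cdots|\,c_n)^T$ with $E\in\F_2^{3n\times n}$ uniform. For $i\leq j$, we let $c_i=Es_i+e_i$, with $s_i$ uniform and $e_i$ a noise vector. For $i>j$, the vector $c_i$ is uniform. The vector $b$ is uniform, and all choices are independent.
\end{itemize}
Let $p_*$ and $p_j$ be the probabilities that \textsc{Test} accepts under $\mathcal D_*$ and $\mathcal D_j$, respectively.

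\medskip\noindent\textbf{Claim 1:} $p_*=1-o(1)$.

\smallskip\noindent
The mean of $|e|$ is $3\eta n=\Theta(\sqrt n)$. By the Chernoff bound, $|e|\leq t$ with probability $1-o(1)$. In that case $\X$ is satisfiable, and so is $\X^{[r]}$. The claim follows from $(i)$.

\medskip\noindent\textbf{Claim 2:} $p_n=o(1)$.

\smallskip\noindent
For $j\in[n]$, let $u_j\in\F_2^{2n}$ consist of $s_j$ followed by the $j$-th unit vector of length $n$. Then
\[
u_j^TH=(Es_j+c_j)^T=e_j^T.
\]
The vectors $u_j$ are linearly independent, and $b$ is uniform and independent of them. So the bits $u_j^Tb$ are independent and uniform. With probability $1-o(1)$, the number $L$ of indices $j$ with $u_j^Tb=1$ is at least $n/3$, which exceeds $Kt$.

For each coordinate $i$, the number of $j$ with $i\in\supp(e_j)$ is binomial with mean $\eta n$. By the Chernoff bound and a union bound, all $3n$ of these numbers are at most $K$, except with probability at most $3n\exp(-\eta n/3)=o(1)$.

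When both events occur, Lemma~\ref{lem:packing} gives an unmatchable cubic graph $G$ with at most $r$ edges and $\I(G)\to\X$. By Lemma~\ref{lem:blowup}, $\X^{[r]}$ contains $\I(G)$. The claim follows from $(ii)$.

\medskip
We now describe the distinguisher. On input $(E,c)$, it picks $j\in\{0,\dots,n\}$ uniformly at random.

Suppose that $j\geq1$. The distinguisher sets $c_j=c$, samples $b$ and the other $c_i$ as in $\mathcal D_j$, and answers ``noisy'' if \textsc{Test} rejects. The pair $(H,b)$ has distribution $\mathcal D_j$ if $c=Es+e$, and distribution $\mathcal D_{j-1}$ if $c$ is uniform. So the advantage for this $j$ is $p_{j-1}-p_j$.

Suppose that $j=0$. The matrix $E$ has rank $n$ except with probability at most $2^{-2n}$; in the exceptional case the distinguisher answers at random. Otherwise it samples $H$ uniformly from the $2n\times3n$ matrices of rank $2n$ with $HE=0$. It sets $b=Hc$ and answers ``noisy'' if \textsc{Test} accepts. The column space of $E$ is a uniformly random subspace of dimension $n$. Hence $H$ is uniform among the matrices of rank $2n$, and this distribution is within $2^{-n}$ of the uniform one. If $c=Es+e$, then $b=He$ with $e$ independent of $H$. If $c$ is uniform, then $b$ is uniform and independent of $H$. So the advantage for $j=0$ is at least $p_*-p_0-O(2^{-n})$.

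Averaging over $j$ and using the two claims, the advantage is at least
\[
\frac{p_*-p_n-O(2^{-n})}{n+1}=\frac{1-o(1)}{n+1}.
\]
This completes the proof of Theorem~\ref{thm:barrier}.\qed

\section{The exact level}
\label{sec:level}

This section proves Theorem~\ref{thm:level}. The upper bound is Proposition~\ref{prop:upper}. The lower bound occupies the rest of the section.

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
If $G$ is unmatchable, has $N$ vertices, and $k\geq\max(2,\sqrt N)$, then $\Lev_k$ rejects $\I(G)$.
\end{prop}
\begin{proof}
Suppose that $\cH$ witnesses acceptance. We identify the vertices of $G$ with their constraints. A level-$k$ solution gives each non-loop edge a \emph{weight}, namely the value of the local solution that chooses this edge at one of its ends. By~\eqref{eq:marginal}, the choice of end does not matter, and the weights at each vertex add up to $1$.

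Let $S$ be as in Theorem~\ref{thm:tutte}. Call an odd component of $G-S$ \emph{large} if it has more than $k$ vertices. The number $r$ of large components is at most $N/k\leq k$. A local solution $(U,a)$ is \emph{$j$-serving} if $U$ consists of $j$ vertices from distinct large components, and $a$ chooses an edge to $S$ at each of them. We show by downward induction on $j$ that $\cH$ contains no $j$-serving local solution.

Let $(U,a)\in\cH$ be $j$-serving, and let $\lambda$ and $\tau$ be as in Definition~\ref{def:level}.

Suppose that $j=r$. Every large component sends $\lambda$-weight at least $1$ to $S$, because $\lambda(U,a)=1$. For every other odd component $W$, the function $\lambda(W,\cdot)$ is a probability distribution on $\Sol(W)$, and each member of $\Sol(W)$ uses an edge to $S$. So $W$ also sends weight at least $1$ to $S$. The total exceeds $|S|$, which is impossible.

Suppose that $j<r$, and let $W$ be a large component that misses $U$. The $\tau$-weights are integers and $|W|$ is odd, so some edge $e$ from a vertex $v\in W$ to $S$ has nonzero $\tau$-weight. Since $\supp(\tau)\subseteq\supp(\lambda)$, it has positive $\lambda$-weight. As $\lambda(U,a)=1$, some member of $\Sol(U\cup\{v\})$ that extends $a$ and chooses $e$ has positive $\lambda$-value. It lies in $\cH$ and is $(j+1)$-serving, contrary to the induction hypothesis.

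For $j=0$, we obtain that the empty local solution is not in $\cH$. But it belongs to the support of every level-$k$ solution, and hence to $\cH$. This is a contradiction.
\end{proof}

\subsection{Valuations}

We shall show that $\Lev_k$ accepts the instance $\X_n$ of Example~\ref{ex:cliques}. The next lemma transfers this to a graph.

\begin{lem}\label{lem:pullback}
If $f:\Y\to\X$ and $\Lev_k$ accepts $\X$, then $\Lev_k$ accepts $\Y$.
\end{lem}
\begin{proof}
For a set $U$ of constraints of $\Y$, the map $a\mapsto a\circ f$ sends $\Sol(f(U))$ to $\Sol(U)$, and it commutes with restriction. Take the images of $\cH$ under these maps. Push each $\lambda$ and $\tau$ forward by summing over preimages. This preserves~\eqref{eq:marginal}, nonnegativity, and integrality. A moment matrix $Q$ becomes $PQP^T$ for a $0$--$1$ matrix $P$, so it stays positive semidefinite. Since $\lambda$ is nonnegative, the support of its push-forward is the image of its support. The conditions of Definition~\ref{def:level} follow.
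\end{proof}

In the rest of this subsection, no variable occurs twice in the same constraint. A \emph{partial matching} is a set of variables no two of which occur in a common constraint. It \emph{covers} the constraints in which its members occur.

A \emph{$k$-valuation} is a real function $y$ on the partial matchings of size at most $k$, extended by $0$ to the sets that are not partial matchings, such that $y(\emptyset)=1$ and
\begin{equation}\label{eq:valuation}
y(M)=\sum_{x\text{ in }C}y(M\cup\{x\})
\end{equation}
for every partial matching $M$ with $|M|<k$ and every constraint $C$ that $M$ does not cover. It is \emph{semidefinite} if the matrix $(y(M\cup M'))$, indexed by the partial matchings of size at most $k/2$, is positive semidefinite.

For a partial matching $M_0$, let $\X-M_0$ be obtained from $\X$ by deleting the constraints covered by $M_0$. The variables of these constraints are deleted too, also from the constraints that remain.

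\begin{lem}\label{lem:valuations}
Suppose that, for every partial matching $M_0$ of size at most $k$, the instance $\X-M_0$ has
\begin{itemize}
\item[$(a)$] a semidefinite $k$-valuation that is strictly positive on all partial matchings of size at most $k$, and
\item[$(b)$] an integer-valued $k$-valuation.
\end{itemize}
Then $\Lev_k$ accepts $\X$.
\end{lem}
\begin{proof}
For a local solution $(U,a)$, let $M(a)$ be the set of variables that $a$ sets to $1$. Note that $|M(a)|\leq|U|$. Let $\cH$ consist of the local solutions for which $M(a)$ is a partial matching.

Fix $(U_0,a_0)\in\cH$ and put $M_0=M(a_0)$. For a $k$-valuation $y$ of $\X-M_0$, define
\[
\lambda_y(U,a)=\begin{cases}y(M(a)\setminus M_0)&\text{if $M(a)\cup M_0$ is a partial matching,}\\0&\text{otherwise.}\end{cases}
\]
Then $\lambda_y(\emptyset,\emptyset)=\lambda_y(U_0,a_0)=1$ and $\supp(\lambda_y)\subseteq\cH$.

It suffices to check~\eqref{eq:marginal} for $U'=U\cup\{C\}$ with $C\notin U$. If $M(a)\cup M_0$ is not a partial matching, then both sides vanish. Assume that it is one. If it covers $C$, then only the extension of $a$ that chooses the covering variable can contribute, and it has the same value as $a$. If it does not cover $C$, then~\eqref{eq:marginal} is equation~\eqref{eq:valuation} for $M(a)\setminus M_0$ in $\X-M_0$.

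Whenever $M(a)\cup M(a')$ is a partial matching, $a$ and $a'$ agree on their common variables. So the moment matrix of $\lambda_y$ arises from a principal submatrix of the matrix of $y$ by repeating rows and columns and adding zero ones. Thus the valuation in $(a)$ gives a positive solution $\lambda$, and the valuation in $(b)$ gives an integer solution $\tau$. By strict positivity, $\supp(\tau)\subseteq\supp(\lambda)$.
\end{proof}

We need two kinds of valuations as building blocks. For a matching $M$ in the complete graph on $w$ vertices, put
\[
y_w(M)=\prod_{i=0}^{|M|-1}\frac1{w-1-2i}.
\]
If $2k\leq w$, this is a strictly positive $k$-valuation, since $w-1-2|M|$ edges extend $M$ at any uncovered vertex.

\begin{thm}[Grigoriev~\cite{Grigoriev}; see also~\cite{Potechin}]\label{thm:grigoriev}
There is $\gamma\in(0,\frac12]$ such that $y_w$ is a semidefinite $k$-valuation whenever $k\leq\gamma w$.
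\end{thm}

For even $w$, the function $y_w$ lists the moments of a uniformly random perfect matching. For odd $w$, Grigoriev's linear degree bound for the parity principle provides a semidefinite valuation. Averaging it over the permutations of the vertices gives $y_w$, which is the only symmetric solution of~\eqref{eq:valuation}.

The second building block is a pigeonhole design in the spirit of~\cite{BCEIP,Razborov}. We need it over the integers, so we include a proof. The \emph{chessboard complex} on two sets $T$ and $Q$ has as its faces the partial injections from $T$ to $Q$. By~\cite[Theorem~1.1]{BLVZ}, it is $(|T|-2)$-connected if $|Q|\geq2|T|-1$.

\begin{lem}\label{lem:design}
Let $P$ and $Q$ be finite sets with $|Q|\geq2k-1$. There is an integer-valued function $\delta$ on the partial injections from $P$ to $Q$ of size at most $k$ such that $\delta(\emptyset)=1$ and
\begin{equation}\label{eq:design}
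\delta(\sigma)=\sum_{q\notin\operatorname{im}(\sigma)}\delta(\sigma\cup\{(p,q)\})\qquad\text{whenever $|\sigma|<k$ and $p\notin\operatorname{dom}(\sigma)$.}
\end{equation}
\end{lem}
\begin{proof}
Order $P$, and define $\delta$ by induction on the size of the domain. Let $T=\{p_0<\dots<p_{r-1}\}$ with $1\leq r\leq k$. Orient the faces of the chessboard complex on $T$ and $Q$ by the order of $T$. In its reduced integer chain complex, consider the $(r-2)$-chain
\[
z=\sum_{i=0}^{r-1}(-1)^i\sum_{\operatorname{dom}(\sigma)=T\setminus\{p_i\}}\delta(\sigma)\,[\sigma].
\]
Let $\rho$ have domain $T\setminus\{p_i,p_j\}$ with $i<j$. By the induction hypothesis, the coefficient of $\rho$ in the boundary of $z$ is $(-1)^{i+j-1}\delta(\rho)+(-1)^{i+j}\delta(\rho)=0$. So $z$ is a cycle. As the complex is $(r-2)$-connected, $z$ is the boundary of an integer $(r-1)$-chain. Define $\delta$ on the injections with domain $T$ to be the coefficients of this chain. Comparing coefficients in its boundary gives~\eqref{eq:design} for all $\sigma$ and $p$ with $\operatorname{dom}(\sigma)\cup\{p\}=T$.
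\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $n$ be odd and large, and let $k=\lfloor\gamma n/4\rfloor$. Then $\Lev_k$ accepts $\X_n$.
\end{prop}
\begin{proof}
Note that $k\leq n/8$. Let $M_0$ be a partial matching of size at most $k$. The instance $\X'=\X_n-M_0$ has the same form as $\X_n$. Each of its cliques has at least $n-2k$ vertices. It has at most $t$ holes, and at least $t-k\geq2k-1$ of them. We construct the two valuations required by Lemma~\ref{lem:valuations}.

\medskip\noindent\emph{The semidefinite valuation.}
A \emph{placement} is a partial matching of $\X'$ that covers all holes and contains no clique edge. Fix a placement $\Pi$, and let $W_i$ be the set of vertices of the $i$-th clique that it does not cover. Then $|W_i|\geq n-2k-t\geq n/4$, so Theorem~\ref{thm:grigoriev} applies to the clique on $W_i$.

Let $M$ be a partial matching. If $M\setminus\Pi$ consists of edges inside the sets $W_i$, put
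\[
y_\Pi(M)=\prod_iy_{|W_i|}(M_i),
\]
where $M_i$ is the set of edges of $M$ inside $W_i$. Otherwise put $y_\Pi(M)=0$.

We check~\eqref{eq:valuation}. At a constraint covered by $\Pi$, only the variable of $\Pi$ contributes, and it leaves the value unchanged. At a vertex of $W_i$, the equation is the one for $y_{|W_i|}$. So $y_\Pi$ is a nonnegative $k$-valuation. Its matrix arises from a principal submatrix of the tensor product of the matrices of the $y_{|W_i|}$, by repeating rows and columns and adding zero ones. Hence $y_\Pi$ is semidefinite.

Let $y$ be the average of $y_\Pi$ over all placements. Given a partial matching $M$ of size at most $k$, let $\Pi$ consist of the variables of $M$ that occur at holes, together with the slack variables of all other holes. Then $y_\Pi(M)>0$. So $y$ satisfies $(a)$.

\medskip\noindent\emph{The integer valuation.}
In each clique of $\X'$, fix a matching that covers all vertices but at most one, and let $F$ be the union of these matchings. Let $P$ be the set of clique vertices not covered by $F$, and let $Q$ be the set of holes.

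Let $R$ be the commutative ring generated over $\Z$ by idempotents $\xi_{pq}$, for $p\in P$ and $q\in Q$, subject to $\xi_{pq}\xi_{p'q'}=0$ whenever exactly one of $p=p'$ and $q=q'$ holds. The monomials corresponding to partial injections form a $\Z$-basis of $R$. Take $\delta$ from Lemma~\ref{lem:design}, and extend it linearly to the span of the monomials of degree at most $k$. For every $g\in R$ of degree less than $k$ and every $p\in P$, we have
\begin{equation}\label{eq:pigeon}
\delta\Big(g\sum_{q\in Q}\xi_{pq}\Big)=\delta(g).
\end{equation}
Indeed, for a monomial that involves $p$ this is an identity in $R$, and for any other monomial it is~\eqref{eq:design}.

Define a map $\varphi$ from the variables of $\X'$ to $R$. It sends the edges of $F$ to $1$, the edge between $p\in P$ and $q\in Q$ to $\xi_{pq}$, and the slack variable of $q$ to $1-\sum_p\xi_{pq}$. It sends all other variables to $0$. Distinct variables of a common constraint have images whose product is $0$. The images of the variables of a constraint sum to $1$, except at a vertex $p\in P$, where they sum to $\sum_q\xi_{pq}$. By these two facts and~\eqref{eq:pigeon},
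\[
M\mapsto\delta\Big(\prod_{x\in M}\varphi(x)\Big)
\]
is an integer-valued $k$-valuation. So $(b)$ holds, and Lemma~\ref{lem:valuations} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
The first statement is Proposition~\ref{prop:upper}. For the second, apply Lemma~\ref{lem:double} to $\X_n$. This gives an unmatchable graph $G$ with $\I(G)\to\X_n$ and with
\[
N=2\big((t+1)n+t\big)=n^2+2n-1
\]
vertices. By Proposition~\ref{prop:lower} and Lemma~\ref{lem:pullback}, $\Lev_k$ accepts $\I(G)$ for $k=\lfloor\gamma n/4\rfloor=\Omega(\sqrt N)$.
\end{proof}

\begin{rem}
A polynomial lower bound also holds for cubic graphs. Replace each constraint of $\X_n$ by its gadget from Lemma~\ref{lem:gadgets}$(a)$, and fix an extension to the gadget of each solution of the constraint. The push-forward in the proof of Lemma~\ref{lem:pullback} works for these extension maps as well, so $\Lev_k$ accepts the new instance. It has $O(n^3)$ constraints. Lemma~\ref{lem:double} then gives unmatchable cubic graphs on $N$ vertices that are accepted at level $\Omega(N^{1/3})$.
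\end{rem}

\end{document}
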